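\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title{Hamilton--Jacobi equations and differential games in Banach spaces: necessary and sufficient conditions for uniqueness and for the existence of a value}
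\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine in which Banach spaces the dynamic programming approach to zero-sum differential games works.
For a class of path-dependent problems with an unbounded operator, minimax and viscosity solutions of the Hamilton--Jacobi equation are unique, and the Isaacs condition implies the existence of the Elliott--Kalton value, if and only if the state space is an Asplund space.
The same condition is exact for feedback strategies with adaptive sampling times.
For sampling times fixed in advance, the exact condition is superreflexivity.
A single polynomial game has no value whenever the corresponding condition fails.
The results are proved in a local form, in which the geometric condition concerns only the set of forcing terms.
They therefore apply to genuinely nonlinear scalar conservation laws in $L^1$ with distributed controls.
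For general $m$-accretive operators and compact sets of forcing terms, the exact condition is G\^ateaux smoothness of the norm.
\end{abstract}

\section{Introduction}

This paper is concerned with path-dependent Hamilton--Jacobi equations on a Banach space $X$ and with zero-sum differential games for time-delay evolution equations in $X$.
In finite dimensions, the subject rests on two facts: the equation has only one generalized solution, and a game satisfying the Isaacs condition has a value \cite{EK,ES,KS,Subbotin}.
Bayraktar, Gomoyunov, and Keller \cite{BGK}, continuing \cite{BK}, proved both facts for monotone, coercive operators on a Hilbert space.
They also showed that non-anticipating and feedback strategies lead to the same value.
Our goal is to find exactly what must be required of the state space for these statements to be true.

The infinite-dimensional theory of viscosity solutions was begun by Crandall and Lions \cite{CL}, who used the Radon--Nikod\'ym property and a differentiable substitute for the norm.
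Deville, Godefroy, and Zizler \cite{DGZ} worked in spaces with a smooth bump function; see also \cite{Fuchs} for recent work on separable Banach spaces.
Nonlinear unbounded operators were treated by Tataru \cite{Tataru}, and the corresponding games in Hilbert space by Kocan, Soravia, and \'Swi\c{e}ch \cite{KSS}.
For path-dependent equations, see \cite{BK,BGK,Zhou} in Hilbert space and \cite{Gom1,Gom2} for the current state of the finite-dimensional theory.
To the best of our knowledge, necessary conditions on the space have not been obtained before.

Consider the class of problems described in Section~\ref{S:setting}, which contains all generators of linear $C_0$-semigroups and the operators of \cite{BGK}.
We prove the following.
\begin{itemize}
\item Minimax solutions are always unique if and only if $X$ is an Asplund space. The same is true of viscosity solutions (Theorems~\ref{T:minimax} and~\ref{T:viscosity}).
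\item The Isaacs condition always yields a value in non-anticipating strategies if and only if $X$ is an Asplund space (Theorem~\ref{T:EK}). The same is true of feedback strategies whose sampling times are chosen during the play (Theorem~\ref{T:feedback}).
\item The Isaacs condition always yields a value in feedback strategies whose sampling times are fixed in advance if and only if $X$ is superreflexive (Theorem~\ref{T:feedback}).
\end{itemize}
In each case, necessity is shown by the same game:
\begin{equation}\label{intro_game}
x'(t)=-\la a(t),b(t)\ra\,b(t),\qquad |a(t)|_*=1,\quad |b(t)|\le 1,\qquad \text{cost }\min\{|x(T)|,1\}.
\end{equation}
Both of its Hamiltonians vanish identically.
Nevertheless, it has no value in $\ell^1$, $L^1(0,1)$, or $C[0,1]$.
In these spaces the Hamiltonian does not determine the upper value of a game, so no other notion of generalized solution can characterize all upper values either.
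In $c_0$, the game has an Elliott--Kalton value but no value for fixed sampling times.
Thus the standard formalizations of a differential game are not equivalent in general.

Since $L^1$ is the natural state space for many nonlinear equations, we prove all of this in a local form.
The geometric condition is imposed only on a set $K\subset X$ that contains the forcing terms: $K$ must be an Asplund set or, respectively, a super weakly compact set.
The statements above correspond to a ball $K$.
The local form gives uniqueness and a value for genuinely nonlinear scalar conservation laws with bounded distributed controls.
It also gives a value for semilinear games with compact control sets in every Banach space (Corollary~\ref{C:compact}).
Finally, if all $m$-accretive operators are admitted and $K$ is compact, the exact condition is G\^ateaux smoothness of the given norm (Theorem~\ref{T:accretive}).

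The proofs use neither doubling of variables nor a smooth substitute for the supremum norm, such as the one employed in \cite{BGK,Zhou}.
We use control with a guide, due to Krasovskii and Subbotin \cite{KS}, with two changes.
First, the direction of the extremal shift is produced by a no-regret procedure, which we construct directly from the Asplund property (Lemma~\ref{L:Asplund}).
Second, the dependence of the Hamiltonian on the path is absorbed by a small correction of the forcing term (Lemma~\ref{L:correction}).
The link between no-regret procedures and Blackwell's approachability is classical \cite{Blackwell,ABH}.
The role of uniform smoothness in such procedures with a fixed number of rounds is known from \cite{ST,RST}, and our results on fixed sampling times are a counterpart of that work.
The counterexamples use James's characterization of superreflexivity \cite{James}, the binary search argument familiar from \cite{Littlestone}, a refinement of the rough norm argument of Leach and Whitfield \cite{LW}, and a well-ordering device in the spirit of Hardin and Taylor \cite{HT}.
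A different game with hyperplanes characterizes the Radon--Nikod\'ym property \cite{DM}.

To keep the geometry in the foreground, we assume global bounds and two-sided continuity conditions on the data.
In this respect, the hypotheses of \cite{BGK}, which rely on compactness, are weaker than ours.

\section{Setting}\label{S:setting}

Let $X$ be a real Banach space with norm $|\cdot|$.
Its dual $X^*$ has norm $|\cdot|_*$ and closed unit ball $B_*$.
Fix $T>0$ and a bounded, closed, convex, symmetric set $K\subset X$ containing a non-zero vector.
Put
\[
L:=\sup_{w\in K}|w|,\qquad |z|_K:=\sup_{w\in K}\la z,w\ra,\quad z\in X^*.
\]
The seminorm $|\cdot|_K$ is weak$^*$ lower semi-continuous.

\begin{definition}\label{D:sets}
(i) $K$ is an \emph{Asplund set} if every non-empty bounded subset of $X^*$ has non-empty relatively weak$^*$ open subsets of arbitrarily small $|\cdot|_K$-diameter.

(ii) $K$ is \emph{super weakly compact} if there is no $\kappa>0$ with the following property: for every $m$, there are $w_1,\dots,w_m\in K$ and $z_1,\dots,z_m\in B_*$ such that $\la z_j,w_l\ra=\kappa$ for $j\le l$ and $\la z_j,w_l\ra=0$ for $j>l$.
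\end{definition}

We use the following known facts.
A ball of $X$ is an Asplund set if and only if $X$ is an Asplund space, i.e., every separable subspace of $X$ has a separable dual.
Weakly compact sets are Asplund sets.
For these two facts, see \cite{NP,Namioka} and \cite[Chapter~1]{Fabian}.
Next, norm the linear span of $K$ so that $K$ is its unit ball, and apply \cite[Theorem~2]{Wenzel} (see also \cite{Beauzamy,James}) to its embedding into $X$.
It follows that $K$ is super weakly compact if and only if this embedding is a super weakly compact operator, and if and only if $X$ has an equivalent norm $N\ge|\cdot|$ with
\begin{equation}\label{smooth_norm}
\varrho(\tau):=\sup\{N(\xi+\tau w)+N(\xi-\tau w)-2\colon N(\xi)=1,\ w\in K\}=o(\tau)\quad\text{as }\tau\to0^+.
\end{equation}
In particular, such a set is weakly compact, and a ball is super weakly compact if and only if $X$ is superreflexive.
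The set $K$ is super weakly compact if it is compact, or if it lies in a bounded linear image of a Hilbert ball.

A function from an interval to a metric space is called measurable if it is Borel and has separable range.
Functions equal almost everywhere (a.e.) are identified.
A step function is constant on each of finitely many subintervals.
Let $\cK$ be the set of measurable $K$-valued functions on the time interval under consideration.

Fix a non-empty closed set $X_0\subset X$ of states.
Put $\Omega:=C([0,T],X_0)$ and $\|x\|_t:=\max_{s\le t}|x(s)|$.
The operator $A$ enters only through the solutions of
\begin{equation}\label{evolution}
x'(t)+A(t,x(t))\ni g(t),\quad t\in[t_0,T],\qquad x=x_0\text{ on }[0,t_0].
\end{equation}
Accordingly, we suppose that a path $x^{t_0,x_0,g}\in\Omega$, equal to $x_0$ on $[0,t_0]$, is given for every $(t_0,x_0)\in[0,T]\times\Omega$ and every bounded measurable $g\colon[t_0,T]\to X$.
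We write $x^g$ when $(t_0,x_0)$ is clear.

\medskip
$\bH(A)$: (i) If $x=x^{t_0,x_0,g}$ and $t\in[t_0,T]$, then $x^{t,x,g}=x$.

(ii) There is $M\ge1$ such that, for all values of the arguments with $t\ge t_0$,
\[
\|x^{t_0,x_0,g}-x^{t_0,y_0,k}\|_t\le M\Big(\|x_0-y_0\|_{t_0}+\int_{t_0}^t|g(s)-k(s)|\,ds\Big).
\]

(iii) Averaging: There are a linear $C_0$-semigroup $S$ on $X$ and $M_S\ge1$, with $\|S(t)\|\le M_S$ and $S(t)K\subset M_SK$ for $t\le T$, such that the following holds.
For every $(t_0,x_0)$, the map $g\mapsto x^{t_0,x_0,g}$, $3\cK\to\Omega$, is uniformly continuous with respect to the seminorm
\[
[g]:=\max_{t\in[t_0,T]}\Big|\int_{t_0}^tS(t-s)g(s)\,ds\Big|.
\]

By (i) and (ii), a concatenation of solutions is the solution for the concatenated forcing term.
Condition (iii) is used only in Proposition~\ref{P:tracking}.
It cannot simply be dropped, even for $\dim X=2$ (see Proposition~\ref{P:nonsmooth}).
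The following examples are verified in Appendix~\ref{A:examples}.

\begin{proposition}\label{P:examples}
$\bH(A)$ holds with $X_0=X$ in each of the following cases.

{\rm(i)} $-A$ generates a linear $C_0$-semigroup, and $K$ is a ball or a compact set. If $A=0$, then $K$ may be arbitrary.

{\rm(ii)} $X$ is a Hilbert space, $K$ is a ball, and $A$ is a monotone, coercive operator in a Gelfand triple with compact embedding, as in {\rm\cite[Section~2]{BGK}}.

{\rm(iii)} $X=L^1(\mathbb T^d)$, $K=\{w\colon -1\le w\le1\text{ a.e.}\}$, and \eqref{evolution} is the balance law $\partial_tx+\operatorname{div}\Phi(x)=g$ in the entropy sense. Here $\Phi\in C^2(\R,\R^d)$, and $\{\lambda\colon\tau+\nu\cdot\Phi'(\lambda)=0\}$ is a null set for every $(\tau,\nu)\ne0$.

In cases {\rm(ii)} and {\rm(iii)}, the set $K$ is super weakly compact.
\end{proposition}

The remaining data are functions $F\colon[0,T]\times\Omega\times X^*\to\R$ and $h\colon\Omega\to\R$.

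\medskip
$\bH(F)$: (i) $F$ is continuous in $t$, and $C_0:=\sup_{t,x}|F(t,x,0)|<\infty$.

(ii) $|F(t,x,z_1)-F(t,x,z_2)|\le|z_1-z_2|_K$.

(iii) For every $\eta>0$, there is $\Lambda>0$ such that, for all $t,x,y,z$,
\begin{equation}\label{F_x}
|F(t,x,z)-F(t,y,z)|\le\eta+\Lambda(1+|z|_*)\|x-y\|_t.
\end{equation}

$\bH(h)$: $h$ is bounded and uniformly continuous.
\medskip

The problem to be studied is
\begin{equation}\label{TVP}
\begin{gathered}
\partial_tu(t,x)-\la\partial_xu(t,x),A(t,x(t))\ra+F(t,x,\partial_xu(t,x))=0\quad\text{on }[0,T)\times\Omega,\\
u(T,\cdot)=h\quad\text{on }\Omega.
\end{gathered}
\end{equation}
All solutions and semi-solutions $u\colon[0,T]\times\Omega\to\R$ are required to be non-anticipating, i.e., $u(t,x)=u(t,y)$ whenever $\|x-y\|_t=0$.

\section{Minimax and viscosity solutions}

This section contains the two notions of solution and the main results on \eqref{TVP}.
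The positive parts are proved in Section~\ref{S:proof}, after the preparations of Section~\ref{S:rules}.
The counterexamples come from differential games and are given in Section~\ref{S:counter}.

\subsection{Minimax solutions}

For $x\in\Omega$, $g\in\cK$, and an $X^*$-valued step function $z$ (in particular, a constant), put
\[
I_{t_0}^t(x,g,z):=\int_{t_0}^t\big(F(s,x,z(s))-\la z(s),g(s)\ra\big)\,ds.
\]
The next definition is that of \cite{Subbotin,BK,BGK}, except that the extrema need not be attained and no semi-continuity is required.

\begin{definition}\label{D:minimax}
A function $u$ is a \emph{minimax subsolution} of \eqref{TVP} if $u(T,\cdot)\le h$ and, for all $0\le t_0<t\le T$, $x_0\in\Omega$, and $z\in X^*$,
\begin{equation}\label{sub}
u(t_0,x_0)\le\sup_{g\in\cK}\big(u(t,x^g)+I_{t_0}^t(x^g,g,z)\big).
\end{equation}
It is a \emph{minimax supersolution} if $u(T,\cdot)\ge h$ and, for the same arguments,
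\begin{equation}\label{super}
u(t_0,x_0)\ge\inf_{g\in\cK}\big(u(t,x^g)+I_{t_0}^t(x^g,g,z)\big).
\end{equation}
It is a \emph{minimax solution} if it is both.
\end{definition}

These inequalities can be concatenated over adjacent time intervals.
In particular, they extend to step functions $z$.

\begin{theorem}\label{T:minimax}
{\rm(i)} Let $K$ be an Asplund set, and let $\bH(A)$, $\bH(F)$, and $\bH(h)$ hold.
Then every minimax subsolution of \eqref{TVP} lies below every minimax supersolution, and there is exactly one minimax solution $u$.
Moreover,
\begin{equation}\label{UC}
\omega_u(\delta):=\sup\{|u(t,x)-u(t,y)|\colon t\in[0,T],\ \|x-y\|_t\le\delta\}\to0\quad\text{as }\delta\to0^+.
\end{equation}

{\rm(ii)} If $K$ is not an Asplund set, then \eqref{TVP} with $A=0$, $F=0$, and $h(x)=\min\{|x(T)|,1\}$ has two different bounded minimax solutions satisfying \eqref{UC}.
\end{theorem}

\subsection{Viscosity solutions}

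For $t_0<T$, let $\underline{\mathcal A}u(t_0,x_0)$ be the set of $(c,z)\in\R\times X^*$ such that, for some $T_0\in(t_0,T]$,
\[
u(t,x^g)\le u(t_0,x_0)+c(t-t_0)+\int_{t_0}^t\la z,g(s)\ra\,ds,\qquad t\in[t_0,T_0],\ g\in\cK.
\]
Define $\overline{\mathcal A}u(t_0,x_0)$ by reversing the inequality.
Formally, the integral equals $\la z,x(t)-x(t_0)\ra+\int_{t_0}^t\la z,A(s,x(s))\ra\,ds$.
So these are the analogs of the affine test functions of \cite[Section~3.2]{BGK}, which suffice in the setting of that paper by the proof of its Theorem~3.2.
We call $u$ upper (lower) semi-continuous along motions if $t\mapsto u(t,x^{t_0,x_0,g})$ has this property on $[t_0,T]$ for all $t_0$, $x_0$, and $g\in\cK$.

\begin{definition}
A function $u$ is a \emph{viscosity subsolution} of \eqref{TVP} if it is upper semi-continuous along motions, $u(T,\cdot)\le h$, and $c+F(t_0,x_0,z)\ge0$ whenever $(c,z)\in\underline{\mathcal A}u(t_0,x_0)$.
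It is a \emph{viscosity supersolution} if it is lower semi-continuous along motions, $u(T,\cdot)\ge h$, and $c+F(t_0,x_0,z)\le0$ whenever $(c,z)\in\overline{\mathcal A}u(t_0,x_0)$.
It is a \emph{viscosity solution} if it is both.
\end{definition}

The equivalence of the two notions does not depend on the geometry of $K$.

\begin{proposition}\label{P:equivalence}
Let $\bH(A)${\rm(i), (ii)} and $\bH(F)$ hold.
A function that is upper (lower) semi-continuous along motions is a viscosity subsolution (supersolution) if and only if it is a minimax subsolution (supersolution).
A minimax solution satisfying \eqref{UC} is a viscosity solution.
\end{proposition}

The proof is in Appendix~\ref{A:equivalence}.
Together with Theorem~\ref{T:minimax}, this gives the following result.

\begin{theorem}\label{T:viscosity}
Problem \eqref{TVP} has a unique viscosity solution for all data satisfying $\bH(A)$, $\bH(F)$, and $\bH(h)$ if and only if $K$ is an Asplund set.
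In that case, the viscosity solution is the minimax solution.
\end{theorem}

\section{Step-by-step rules and the tracking property}\label{S:rules}

In a Hilbert space, the extremal shift is made along the difference of two states.
Here we construct a replacement for this direction.

\begin{definition}\label{D:rule}
Let the \emph{inputs} be the measurable functions on $[\alpha,\beta]$ with values in a given set.
A \emph{rule} assigns to each input $w$ a finite partition $\alpha=t_0<\dots<t_n=\beta$ and a step function $z\colon[\alpha,\beta)\to X^*$, the \emph{output}, subject to two conditions:

(i) the outputs are bounded uniformly in $w$;

(ii) if $i<n$ and $\tilde w=w$ a.e.\ on $[\alpha,t_i]$, then the partition for $\tilde w$ begins with $t_0,\dots,t_{i+1}$, and the two outputs agree on $[\alpha,t_{i+1})$.

The rule has a \emph{fixed partition} if the partition does not depend on $w$.
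\end{definition}

\begin{remark}\label{R:rules}
The number $n$ may be unbounded as $w$ varies.
Condition (ii) is preserved if we add to the partition finitely many fixed points, or the nodes of another rule.
Rules on adjacent intervals can be concatenated, and the later rule may depend on the earlier input.

We will often construct an input on $[t_i,t_{i+1})$ in response to the output on that interval.
Such a construction reaches $\beta$ in finitely many steps.
Otherwise, extending the constructed function by a constant would give an input whose partition is infinite.
\end{remark}

The main lemma of the paper is the following.

\begin{lemma}\label{L:Asplund}
Let $K$ be an Asplund set and $\eps>0$.
There is a rule on $[0,1]$ with inputs $w\in\cK$ such that
\begin{equation}\label{no_regret}
\Big|\int_0^1w(s)\,ds\Big|\le\int_0^1\la z(s),w(s)\ra\,ds+2\eps,\qquad w\in\cK.
\end{equation}
\end{lemma}

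\begin{proof}
Call a set $G\subset B_*$ \emph{good} if, for every $\eta>0$, some rule with outputs in $B_*$ satisfies
\begin{equation}\label{good}
\int_0^1\la\zeta-z(s),w(s)\ra\,ds\le\eps+\eta,\qquad\zeta\in G,\ w\in\cK.
\end{equation}
It suffices to show that $B_*$ is good.
Subsets of good sets are good.
Sets of $|\cdot|_K$-diameter at most $\eps$ are good, since a constant output will do.
All topological terms below refer to the weak$^*$ topology of $B_*$.

\emph{Step 1. The union of two good sets is good.}
Let $z_1$ and $z_2$ be the outputs of rules satisfying \eqref{good} for the two sets.
Merge their partitions, and add fixed points to make the mesh at most $\eta^2/(2L^2)$.
Put
\[
D(t):=\int_0^t\la z_1-z_2,w\ra\,ds,\qquad\phi(r):=\tfrac12\big(r+\sqrt{r^2+\eta^2}\big).
\]
Then $D$ is $2L$-Lipschitz, $\phi(r)\ge r^+$, $\phi(0)=\eta/2$, $0\le\phi'\le1$, and $\phi''\le1/(2\eta)$.
On $[t_i,t_{i+1})$, use the output $z:=z_2+\phi'(D(t_i))(z_1-z_2)\in B_*$.
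By Taylor's formula,
\[
\int_0^1\la z-z_2,w\ra\,ds=\sum_i\phi'(D(t_i))\big(D(t_{i+1})-D(t_i)\big)\ge\phi(D(1))-\phi(0)-\frac\eta2\ge D(1)^+-\eta.
\]
Thus $\int_0^1\la z,w\ra\,ds\ge\max_{j=1,2}\int_0^1\la z_j,w\ra\,ds-\eta$, and \eqref{good} holds for the union with $2\eta$ in place of $\eta$.

\emph{Step 2. Let $G$ be compact, let $G_0\subset G$ be good, and suppose that every compact subset of $G\setminus G_0$ is good. Then $G$ is good.}
Divide $[0,1]$ into $m$ equal intervals $J_1,\dots,J_m$, and put
\[
r_j(\zeta):=m\int_{J_j}\la\zeta-z(s),w(s)\ra\,ds\le2L,\qquad\zeta\in B_*.
\]
We define the rule on $J_j$ together with a compact set $C_j\subset G\setminus G_0$ determined by the input on $J_1\cup\dots\cup J_j$.
Let $C_0:=\emptyset$.
By Step~1, $G_0\cup C_{j-1}$ is good.
After rescaling time, we can therefore use on $J_j$ a rule for which $r_j\le\eps+\eta$ on $G_0\cup C_{j-1}$.
Then put
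\[
C_j:=C_{j-1}\cup\{\zeta\in G\colon r_j(\zeta)\ge\eps+2\eta\}.
\]
This set is compact because $r_j$ is continuous, and it does not meet $G_0$.

For each $\zeta\in G$, the inequality $r_j(\zeta)\ge\eps+2\eta$ holds for at most one $j$, because $\zeta$ belongs to all sets $C_l$ from then on.
Hence the left-hand side of \eqref{good} is at most $\eps+2\eta+2L/m$.
Since $\eta$ and $m$ are arbitrary, $G$ is good.

\emph{Step 3.}
Let $O$ be the open set of those points of $B_*$ that have a good neighborhood.
By Step~1, compact subsets of $O$ are good.
Suppose that $O\ne B_*$.
Since $K$ is an Asplund set, there is an open set $U\subset B_*$ such that $U\setminus O$ is non-empty and has $|\cdot|_K$-diameter at most $\eps$.
Take $\zeta\in U\setminus O$ and a compact neighborhood $G\subset U$ of $\zeta$.
Step~2 with $G_0:=G\setminus O$ shows that $G$ is good.
So $\zeta\in O$, a contradiction.
Therefore $B_*=O$, and this compact set is good.
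\end{proof}

\begin{lemma}\label{L:SWC}
If $K$ is super weakly compact, then \eqref{no_regret} can be achieved by a rule with a fixed partition.
\end{lemma}

\begin{proof}
Take $N$ from \eqref{smooth_norm}.
Put $C:=\sup_KN$, $\phi(r):=\sqrt{\eps^2+r^2}$, and $\psi:=\phi\circ N$.
The function $\psi$ is convex and Lipschitz.
For $\xi\in X$, $w\in K$, and $\tau>0$,
\[
\psi(\xi+\tau w)+\psi(\xi-\tau w)-2\psi(\xi)\le\phi'(N(\xi))\big(N(\xi+\tau w)+N(\xi-\tau w)-2N(\xi)\big)+C^2\tau^2/\eps.
\]
The first term on the right is at most $2C\tau^{3/2}/\eps$ if $N(\xi)\le\sqrt\tau$, and at most $\tau\sup_{0<s\le\sqrt\tau}\varrho(s)/s$ otherwise.
Hence, for every subgradient $z$ of $\psi$ at $\xi$,
\[
\psi(\xi+\tau w)\le\psi(\xi)+\tau\la z,w\ra+o(\tau),
\]
uniformly in $\xi$ and $w$.
Take $t_i:=i/n$, and let the output on $[t_i,t_{i+1})$ be a subgradient of $\psi$ at $\int_0^{t_i}w\,ds$.
Apply the last inequality to the mean value of the input on each step, which lies in $K$, and sum.
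Since $\psi\ge|\cdot|$ and $\psi(0)=\eps$, we obtain \eqref{no_regret} for large $n$.
\end{proof}

The geometry of $K$ and the operator $A$ will enter the later proofs through one property.

\begin{definition}\label{D:tracking}
The pair $(A,K)$ has the \emph{tracking property} if, for all $(t_0,x_0)\in[0,T)\times\Omega$ and $R,\eta>0$, there is a rule on $[t_0,T]$ with inputs $(g,k)\in3\cK\times3\cK$ such that, for all inputs,
\begin{equation}\label{tracking}
R\,\|x^{t_0,x_0,g}-x^{t_0,x_0,k}\|_T\le\int_{t_0}^T\la z(s),g(s)-k(s)\ra\,ds+\eta.
\end{equation}
\end{definition}

\begin{proposition}\label{P:tracking}
Let $\bH(A)$ hold.
If $K$ is an Asplund set, then $(A,K)$ has the tracking property.
If $K$ is super weakly compact, then the rules can be chosen with fixed partitions.
\end{proposition}

\begin{proof}
Put $w:=(g-k)/6\in\cK$.
By $\bH(A)$(iii) and the bound $\|x^g-x^k\|_T\le6MLT$, there is $R_1>0$ such that $R\|x^g-x^k\|_T\le\eta/2+R_1[w]$ for all inputs.
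Outputs may be multiplied by a constant.
So it suffices to find rules for which $\sup_{w\in\cK}\big([w]-\int_{t_0}^T\la z,w\ra\,ds\big)$ is less than any given positive number.

Let $\eps>0$, and divide $[t_0,T]$ into $m$ intervals $[\tau_{j-1},\tau_j]$ of equal length $\Delta$.
Put $W_j:=\int_{\tau_{j-1}}^{\tau_j}S(\tau_j-s)w(s)\,ds$.
The semigroup property gives
\[
[w]\le M_S\sum_j|W_j|+M_SL\Delta.
\]
On $[\tau_{j-1},\tau_j]$, apply the rescaled rule of Lemma~\ref{L:Asplund} or~\ref{L:SWC} to the $K$-valued input $M_S^{-1}S(\tau_j-s)w(s)$.
Its output $\zeta$ satisfies
\[
|W_j|\le\int_{\tau_{j-1}}^{\tau_j}\la S(\tau_j-s)^*\zeta(s),w(s)\ra\,ds+2M_S\eps\Delta.
\]
On each step of this rule, the function $s\mapsto S(\tau_j-s)^*\zeta(s)$ is known at the beginning of the step and is piecewise weak$^*$ continuous.
By Lemma~\ref{L:step}, we can replace it by a step function $\tilde z$ with values in its range, with an error at most $\eps$ in the mean with respect to $|\cdot|_K$.
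The output $z:=M_S\tilde z$ then satisfies
\[
[w]\le\int_{t_0}^T\la z,w\ra\,ds+M_S(2M_S+1)\eps T+M_SLT/m.
\]
It remains to take $\eps$ small and $m$ large.
No nodes were added in the replacement, so fixed partitions remain fixed.
\end{proof}

For accretive operators, smoothness of the norm can replace $\bH(A)$(iii).
Let $A\subset X\times X$ be $m$-accretive, i.e., let $(\mathrm{Id}+\lambda A)^{-1}$ be a non-expansive map defined on all of $X$ for each $\lambda>0$.
Let $X_0$ be the closure of its domain, and understand \eqref{evolution} in the mild sense.
Then $\bH(A)$(i), (ii) hold with $M=1$.
If the duality map $j\colon X\to X^*$ is single-valued, B\'enilan's inequality gives, for $e:=x^g-x^k$,
\begin{equation}\label{Benilan}
|e(t)|^2\le2\int_{t_0}^t\la j(e(s)),g(s)-k(s)\ra\,ds.
\end{equation}
See \cite[Chapter~III]{Barbu} for these facts.

\begin{proposition}\label{P:accretive}
Let $A$ be $m$-accretive, and let $j$ be single-valued and continuous from $X$ to $(X^*,|\cdot|_K)$.
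Then $(A,K)$ has the tracking property.
\end{proposition}

\begin{proof}
We have $e(t_0)=0$ and $|e(s)|\ge|e(t)|-6L(t-s)$ for $t_0\le s\le t$.
Hence $\|e\|_T^3\le18L\int_{t_0}^T|e|^2\,ds$.
Integrate \eqref{Benilan} and use the inequality $Rr\le\eta+R^3\eta^{-2}r^3$, $r\ge0$.
This gives
\[
R\|e\|_T\le\eta+\int_{t_0}^T\la Z(s,e(s)),g-k\ra\,ds,\qquad Z(s,\xi):=36LR^3\eta^{-2}(T-s)j(\xi).
\]
Given $t_i<T$, use the output $z:=Z(t_i,e(t_i))$, which is bounded uniformly in the input.
Let $t_{i+1}$ be the largest $t\le T$ such that $|Z(s,\tilde e(s))-z|_K\le\eta$ for all $s\in[t_i,t]$ and all $\tilde e$ generated by inputs that agree with $(g,k)$ up to time $t_i$.
Such $\tilde e$ satisfy $|\tilde e(s)-e(s)|\le12L(s-t_i)$.
For a fixed input, the graph of $e$ is compact.
By continuity of $Z$, the lengths of all steps except the last are therefore bounded away from zero, and the partition is finite.
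We obtain \eqref{tracking} with $(1+6T)\eta$ in place of $\eta$.
\end{proof}

\section{Proof of Theorem \ref{T:minimax}}\label{S:proof}

Throughout this section, $\bH(A)$(i), (ii), $\bH(F)$, and $\bH(h)$ are in force.
For $d\ge0$ and $z\in X^*$, put
\[
\sigma_K(d,z):=\sup\{\la z,r\ra\colon r\in2K,\ |r|\le d\}.
\]
The first lemma says that a change of the path in $F$ can be compensated by a forcing term that is small in norm and stays in $2K$.

\begin{lemma}\label{L:correction}
If \eqref{F_x} holds and $d=\Lambda\|x-y\|_t$, then $F(t,x,z)-F(t,y,z)\le\eta+d+\sigma_K(d,z)$.
\end{lemma}

\begin{proof}
We may assume that $d>0$.
By $\bH(F)$(ii) and \eqref{F_x}, for every $\zeta\in X^*$,
\[
F(t,x,z)-F(t,y,z)\le\eta+d+\big(2|z-\zeta|_K+d|\zeta|_*\big).
\]
The infimum of the bracket over $\zeta$ is the infimal convolution of the support functions of $2K$ and of the ball of radius $d$.
Since $2K$ meets the interior of this ball, the infimum equals $\sigma_K(d,z)$ by Fenchel duality.
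\end{proof}

\begin{lemma}\label{L:guide}
Let $(A,K)$ have the tracking property.
For every $\eps>0$, there is $\delta>0$ such that the following holds.
If $u$ is a minimax supersolution, $t_0<T$, and $\|x_0-y_0\|_{t_0}\le\delta$, then there is a rule on $[t_0,T]$ with inputs $g\in\cK$ such that
\begin{equation}\label{guide}
h(x)+I_{t_0}^T(x,g,z)\le u(t_0,y_0)+\eps,\qquad x=x^{t_0,x_0,g},\quad g\in\cK.
\end{equation}
If the tracking property holds with fixed partitions, this rule has a fixed partition.
\end{lemma}

\begin{proof}
Put $\eta:=\eps/(3+3T)$.
Choose $\Lambda$ such that \eqref{F_x} holds and $|h(x)-h(y)|\le\eta+\Lambda\|x-y\|_T$ for all $x,y$.
Put
\[
C:=Me^{M\Lambda T},\qquad R:=(1+T)\Lambda C,\qquad\delta:=\eta/R,
\]
and take a rule satisfying \eqref{tracking}.
Given $g\in\cK$, we construct step by step a function $k\in\cK$, which drives the guide $y:=x^{t_0,y_0,k}$, and a correction $r\in2\cK$.
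The input to the tracking rule is $(g,k+r)$.
Write $d(s):=\|x-y\|_s$.

Suppose that $k$ and $r$ are defined up to a node $t_i<T$.
The tracking rule supplies $t_{i+1}$ and the step function $z$ on $[t_i,t_{i+1})$.
By \eqref{super}, we can choose $k$ on this interval so that
\begin{equation}\label{guide_k}
u(t_{i+1},y)+I_{t_i}^{t_{i+1}}(y,k,z)\le u(t_i,y)+\eta(t_{i+1}-t_i).
\end{equation}
Next, choose a $2K$-valued step function $r$ on $[t_i,t_{i+1})$ such that
\begin{equation}\label{guide_r}
|r(s)|\le\Lambda d(s),\qquad F(s,x,z(s))-F(s,y,z(s))\le\la z(s),r(s)\ra+\Lambda d(s)+2\eta.
\end{equation}
To do so, apply Lemma~\ref{L:correction} at the left endpoints of a sufficiently fine subdivision, and use that $F$ is continuous in time and $d$ is non-decreasing.

These choices involve $g$ only up to time $t_{i+1}$, and we fix them once and for all as functions of that restriction.
By Remark~\ref{R:rules}, the construction terminates, and $g\mapsto((t_i),z)$ is a rule.

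Put $E:=\|x-x^{t_0,x_0,k+r}\|_T$.
By $\bH(A)$(ii) and \eqref{guide_r}, $d(t)\le E+M\delta+M\Lambda\int_{t_0}^td(s)\,ds$.
Gronwall's lemma gives $d(T)\le C(E+\delta)$.
Hence, by \eqref{tracking},
\[
(1+T)\Lambda d(T)\le RE+\eta\le\int_{t_0}^T\la z,g-k-r\ra\,ds+2\eta.
\]
Using \eqref{guide_r}, then this estimate, and finally \eqref{guide_k} with $h\le u(T,\cdot)$, we obtain
\begin{align*}
h(x)+I_{t_0}^T(x,g,z)
&\le h(y)+I_{t_0}^T(y,k,z)-\int_{t_0}^T\la z,g-k-r\ra\,ds+(1+T)\Lambda d(T)+(1+2T)\eta\\
&\le h(y)+I_{t_0}^T(y,k,z)+(3+2T)\eta\\
&\le u(t_0,y_0)+\eps.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{C:comparison}
Let $(A,K)$ have the tracking property.
Then every minimax subsolution $u_1$ lies below every minimax supersolution $u_2$, and every minimax solution satisfies \eqref{UC}.
\end{corollary}

\begin{proof}
Take $\eps$, $\delta$, $t_0$, $x_0$, $y_0$, and the rule of Lemma~\ref{L:guide} for $u_2$.
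In response to its output, use \eqref{sub} to choose $g$ on each step so that
\[
u_1(t_i,x)\le u_1(t_{i+1},x)+I_{t_i}^{t_{i+1}}(x,g,z)+\eps(t_{i+1}-t_i).
\]
Summing and applying \eqref{guide}, we get $u_1(t_0,x_0)\le u_2(t_0,y_0)+(1+T)\eps$.
Both assertions follow, the case $t_0=T$ being clear.
\end{proof}

Existence needs no geometric assumption.
The argument is Subbotin's version of Perron's method \cite{Subbotin}.

\begin{lemma}\label{L:existence}
Problem \eqref{TVP} has a bounded minimax solution.
\end{lemma}

\begin{proof}
Let $t_1\in(0,T]$ and $\zeta\in X^*$, and let $\varphi\colon\Omega\to\R$ be bounded and depend only on the path up to time $t_1$.
Put
\[
V(t,x):=\inf_{g\in\cK}\big(\varphi(x^{t,x,g})+I_t^{t_1}(x^{t,x,g},g,\zeta)\big),\qquad t\le t_1.
\]
We claim that $V$ satisfies \eqref{sub} for $t_0<t\le t_1$.
Given $z$ and $\eta>0$, choose $w\in K$ with $\la\zeta-z,w\ra\ge|\zeta-z|_K-\eta$.
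By $\bH(F)$(ii), $F(s,x,\zeta)-\la\zeta,w\ra\le F(s,x,z)-\la z,w\ra+\eta$ for all $s,x$.
Restricting the infimum to functions equal to $w$ on $[t_0,t]$, we get
\[
V(t_0,x_0)\le V(t,x^w)+I_{t_0}^t(x^w,w,z)+\eta T,
\]
which proves the claim.

For $t_1=T$, $\varphi=h$, and $\zeta=0$, the function $V$ is a bounded subsolution with terminal value $h$.
By \eqref{sub} with $z=0$, every subsolution is at most $\sup h+C_0T$.
So the supremum $u$ of all subsolutions is bounded, equals $h$ at time $T$, and clearly satisfies \eqref{sub}.

Now let $t_1$ and $\zeta$ be arbitrary, and take $\varphi=u(t_1,\cdot)$.
By the claim and concatenation, the function equal to $V$ for $t\le t_1$ and to $u$ for $t\ge t_1$ is a subsolution.
Hence $V\le u$, which is \eqref{super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:minimax}]
Part (i) follows from Proposition~\ref{P:tracking}, Corollary~\ref{C:comparison}, and Lemma~\ref{L:existence}.
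For part (ii), take the lower and upper values of the game \eqref{test_game} below.
They are minimax solutions satisfying \eqref{UC} by Proposition~\ref{P:values}, and they differ by Proposition~\ref{P:nonAsplund}.
\end{proof}

\section{Applications to differential games}

Let $P$ and $Q$ be non-empty metric spaces, and let $(f,\ell)\colon[0,T]\times\Omega\times P\times Q\to X\times\R$.
Put
\[
\cH(t,x,p,q,z):=\ell(t,x,p,q)+\la z,f(t,x,p,q)\ra,\qquad
F_-:=\sup_{q\in Q}\inf_{p\in P}\cH,\qquad F_+:=\inf_{p\in P}\sup_{q\in Q}\cH.
\]

$\bH(f,\ell)$: (i) $f$ and $\ell$ are continuous, and $\ell$ is bounded. For each $x$, they are continuous in $t$ uniformly in $(p,q)$.

(ii) There is $\Lambda>0$ such that, for all values of the arguments,
\[
|f(t,x,p,q)-f(t,y,p,q)|+|\ell(t,x,p,q)-\ell(t,y,p,q)|\le\Lambda\|x-y\|_t.
\]

(iii) $f$ takes values in $K$.

(iv) Isaacs condition: $F_-=F_+$.
\medskip

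Under (i)--(iii), the Hamiltonians $F_\pm$ satisfy $\bH(F)$.
The controls of the two players are measurable functions $a\colon[t_0,T]\to P$ and $b\colon[t_0,T]\to Q$.
By $\bH(A)$(ii) and Picard iteration, they generate a unique motion $x\in\Omega$ such that
\[
x=x^{t_0,x_0,g},\qquad g(s)=f(s,x,a(s),b(s)).
\]
The first player minimizes, and the second maximizes,
\[
J(t_0,x_0,a,b):=\int_{t_0}^T\ell(s,x,a(s),b(s))\,ds+h(x).
\]
For example, Proposition~\ref{P:examples}(iii) with $P=Q=K$ covers the equation
\[
\partial_tx(t,\xi)+\operatorname{div}\Phi(x(t,\xi))=\boldsymbol f\big(x((t-\tau)^+,\xi),a(t,\xi),b(t,\xi)\big),\qquad\xi\in\mathbb T^d,
\]
where $\tau\ge0$ and $\boldsymbol f\colon\R^3\to[-1,1]$ is Lipschitz.

Exchanging the players replaces $\ell$, $h$, $u$, and $F(t,x,z)$ by $-\ell$, $-h$, $-u$, and $-F(t,x,-z)$.
It turns subsolutions into supersolutions.
We use this symmetry below.

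\subsection{Non-anticipating strategies}

A non-anticipating strategy of the second player is a map $a\mapsto\fb[a]$ between controls such that, for every $t$, equality $a=\tilde a$ a.e.\ on $[t_0,t]$ implies $\fb[a]=\fb[\tilde a]$ a.e.\ on $[t_0,t]$.
Strategies $\fa$ of the first player are defined in the same way.
Put
\[
v_-(t_0,x_0):=\inf_\fa\sup_bJ(t_0,x_0,\fa[b],b),\qquad
v_+(t_0,x_0):=\sup_\fb\inf_aJ(t_0,x_0,a,\fb[a]).
\]

\begin{theorem}\label{T:EK}
The equality $v_-=v_+$ holds for all games satisfying $\bH(A)$, $\bH(f,\ell)$, and $\bH(h)$ if and only if $K$ is an Asplund set.
In that case, the value is the unique minimax and viscosity solution of \eqref{TVP} with $F=F_-=F_+$.
\end{theorem}

The proof uses three auxiliary results, valid for every $K$.
They require only $\bH(A)$(i), (ii), $\bH(f,\ell)$(i)--(iii), and $\bH(h)$.

\begin{lemma}\label{L:selection}
For every open cover $(O_q)_{q\in Q}$ of $P$, there is a map $\hat q\colon P\to Q$ such that $p\in O_{\hat q(p)}$ for all $p$, and $\hat q\circ a$ is measurable for every control $a$.
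\end{lemma}

\begin{proof}
Well-order $Q$, and let $\hat q(p)$ be the first $q$ with $p\in O_q$.
The level sets of $\hat q$ are differences of open sets.
It remains to show that $\hat q$ takes only countably many values on a separable set $P_0\subset P$.
For each such value $q$, choose $p\in P_0$ with $\hat q(p)=q$ and a member $U$ of a countable base of $P_0$ with $p\in U\subset O_q$.
Then $q$ is the first index for which $U\subset O_q$, so $U$ determines $q$.
\end{proof}

\begin{lemma}\label{L:onestep}
Let $z$ be a step function on $[t_0,t_0+\delta)\subset[0,T]$ with $|z|_*\le R$, let $x_0\in\Omega$, and put $C_R:=1+2\Lambda(1+R)ML$.
There are a step control $\hat a$ and a non-anticipating strategy $\hat\fb$ such that, on $[t_0,t_0+\delta)$,
\begin{align}
\cH(s,x,\hat a(s),b(s),z(s))&\le F_+(s,x,z(s))+C_R\delta,\label{one_a}\\
\cH(s,x,a(s),\hat\fb[a](s),z(s))&\ge F_+(s,x,z(s))-C_R\delta\label{one_b}
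\end{align}
for all controls $a$, $b$ and all motions $x$ starting from $(t_0,x_0)$.
\end{lemma}

\begin{proof}
Put $\bar x:=x^{t_0,x_0,0}$.
Divide the interval into pieces on which $z$ is constant and $\cH(\cdot,\bar x,p,q,z)$ varies by at most $\delta/3$ for all $p,q$.
On each piece, freeze the arguments $(s,\bar x,z)$ at one point.
Let $\hat a$ equal a point $p$ with $\sup_q\cH\le F_++\delta/3$.
Let $\hat\fb[a]:=\hat q\circ a$, where $\hat q$ is given by Lemma~\ref{L:selection} for the sets $O_q=\{p\colon\cH>F_+-\delta/3\}$.
Then \eqref{one_a} and \eqref{one_b} hold for $\bar x$ with error $\delta$.
It remains to use $\|x-\bar x\|_{t_0+\delta}\le ML\delta$.
\end{proof}

\begin{proposition}\label{P:values}
The functions $v_-$ and $v_+$ satisfy \eqref{UC} and are bounded minimax solutions of \eqref{TVP} with $F=F_-$ and $F=F_+$, respectively.
\end{proposition}

\begin{proof}
By symmetry, we consider only $v_+$.
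Boundedness and the terminal condition are clear.
By Gronwall's lemma, $J$ satisfies \eqref{UC} uniformly in the controls, and so $v_+$ satisfies \eqref{UC}.
We use the dynamic programming principle
\begin{equation}\label{DPP}
v_+(t_0,x_0)=\sup_\fb\inf_a\Big(\int_{t_0}^t\ell(s,x,a(s),\fb[a](s))\,ds+v_+(t,x)\Big),
\end{equation}
where $x$ is the motion generated by $a$ and $\fb[a]$.
Its usual proof (see \cite{ES} and \cite[Proposition~7.1]{BGK}) involves only concatenation.
For ``$\ge$'', follow $\fb$ up to time $t$ and then switch to a nearly optimal strategy chosen as a function of $x|_{[0,t]}$.
For ``$\le$'', note that fixing $a$ on $[t_0,t]$ turns $\fb$ into a non-anticipating strategy on $[t,T]$.

Fix $z\in X^*$, and put $R:=|z|_*$ and $\delta:=t-t_0$.
Taking $a=\hat a$ in \eqref{DPP} and using \eqref{one_a}, we obtain \eqref{sub} up to an error $C_R\delta^2$.
Taking $\fb=\hat\fb$ and using \eqref{one_b}, we obtain \eqref{super} up to the same error.
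Concatenation over $n$ equal subintervals reduces the error to $C_R\delta^2/n$, and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:EK}]
If $K$ is an Asplund set, apply Proposition~\ref{P:values}, Theorem~\ref{T:minimax}(i), and Proposition~\ref{P:equivalence}.
The converse is Proposition~\ref{P:nonAsplund}.
\end{proof}

\subsection{Feedback strategies}

Fix $(t_0,x_0)$.
A \emph{feedback strategy} $\mathbf a$ of the first player assigns to each $t\in[t_0,T)$ and each history $x|_{[0,t]}$ the next sampling time $t^+\in(t,T]$ and a control on $[t,t^+)$.
Together with a control $b$, it generates sampling times $t_0<t_1<\cdots$ and a control $\mathbf a[b]$.
We require that $T$ be reached in finitely many steps for every $b$.
The strategy has a \emph{fixed partition} if the sampling times do not depend on $b$.
In contrast to \cite{BGK}, the partition is part of the strategy, and the control may vary between sampling times.

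Put
\[
v_a(t_0,x_0):=\inf_{\mathbf a}\sup_bJ(t_0,x_0,\mathbf a[b],b),
\]
and define $v_a^\circ$ by restricting the infimum to strategies with fixed partitions.
Define $v_b$ and $v_b^\circ$ symmetrically for the second player.
Then
\begin{equation}\label{order}
v_b^\circ\le v_b\le\min\{v_-,v_+\}\le\max\{v_-,v_+\}\le v_a\le v_a^\circ.
\end{equation}
Indeed, $b\mapsto\mathbf a[b]$ is non-anticipating, so $v_-\le v_a$.
Given $\mathbf a$ and $\fb$, one constructs step by step a control $a$ with $a=\mathbf a[\fb[a]]$; the construction terminates as in Remark~\ref{R:rules}.
This gives $v_+\le v_a$.
The other inequalities are trivial or symmetric.

\begin{theorem}\label{T:feedback}
Consider all games satisfying $\bH(A)$, $\bH(f,\ell)$, and $\bH(h)$.

{\rm(i)} The equality $v_a=v_b$ holds for all of them if and only if $K$ is an Asplund set.

{\rm(ii)} The equality $v_a^\circ=v_b^\circ$ holds for all of them if and only if $K$ is super weakly compact.

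In either case, the common value is the unique minimax solution $u$ of \eqref{TVP} with $F=F_-=F_+$.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{order} and Propositions~\ref{P:nonAsplund} and~\ref{P:nonSWC}.
For sufficiency, by Proposition~\ref{P:tracking}, \eqref{order}, and symmetry, it is enough to prove the following.
The tracking property implies $v_a\le u$, and the tracking property with fixed partitions implies $v_a^\circ\le u$.

Let $t_0<T$ and $\eps>0$.
Take the rule of Lemma~\ref{L:guide} with $y_0=x_0$, and let $R$ bound its outputs.
Add fixed nodes so that the mesh is at most $\eps/C_R$.
The first player does not observe $b$, so he constructs a substitute $\tilde b$ and feeds the rule with the input $g(s):=f(s,x,a(s),\tilde b(s))$.

At a node $t_i$, the rule supplies $t_{i+1}$ and $z$ on $[t_i,t_{i+1})$.
The player uses on this interval the control $\hat a$ given by Lemma~\ref{L:onestep} for the position $(t_i,x)$.
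At time $t_{i+1}$, he considers all controls of the opponent on $[t_i,t_{i+1})$ that would have produced the observed motion.
He chooses $\tilde b$ among them so that its running cost on this interval is within $\eps(t_{i+1}-t_i)$ of the supremum.
All these objects are functions of the observed history, and the construction terminates by Remark~\ref{R:rules}.
We have therefore defined a feedback strategy, which has a fixed partition if the rule does.

For every $b$, the resulting motion is $x=x^{t_0,x_0,g}$.
By the choice of $\tilde b$, \eqref{one_a}, and \eqref{guide},
\[
J(t_0,x_0,a,b)\le J(t_0,x_0,a,\tilde b)+\eps T\le h(x)+I_{t_0}^T(x,g,z)+2\eps T\le u(t_0,x_0)+(1+2T)\eps.\qedhere
\]
\end{proof}

For compact control sets and linear $A$, no condition on the space or on the range of $f$ remains.

\begin{corollary}\label{C:compact}
Let $-A$ generate a linear $C_0$-semigroup on an arbitrary Banach space, and let $P$ and $Q$ be compact.
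Under $\bH(f,\ell)${\rm(i), (ii), (iv)} and $\bH(h)$, all the functions in \eqref{order} coincide.
\end{corollary}

\begin{proof}
Fix $(t_0,x_0)$, and let $\Gamma\subset\Omega$ be the closure of the set of motions.
By the Arzel\`a--Ascoli theorem, forcing terms with values in a compact set produce a relatively compact set of solutions of \eqref{evolution}.
By induction, the set of $n$th Picard iterates, taken over all controls, is relatively compact for each $n$.
The iterates converge uniformly in the controls, so $\Gamma$ is compact.
Hence $f([0,T]\times\Gamma\times P\times Q)$ lies in a compact, convex, symmetric set $K_0\ne\{0\}$.
With $d(t,x,y):=\Lambda\min\{\|x-y\|_t,\operatorname{diam}\Gamma\}$, put
\[
F(t,x,z):=\inf_{y\in\Gamma}\big(F_+(t,y,z)+d(t,x,y)+\sigma_{K_0}(d(t,x,y),z)\big).
\]
The function $\sigma_{K_0}(\cdot,z)$ is $|z|_*$-Lipschitz, so $F$ satisfies $\bH(F)$ with $K:=3K_0$.
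Lemma~\ref{L:correction}, applied to $F_+$ on $\Gamma$ with $\eta=0$, shows that $F=F_+=F_-$ on $\Gamma$.
Let $u$ be the minimax solution for $F$.
The proof of Theorem~\ref{T:feedback} uses the relations $f\in K$ and $F=F_\pm$ only along motions.
As $K$ is compact, it gives $v_a^\circ\le u\le v_b^\circ$ at $(t_0,x_0)$.
\end{proof}

In the last theorem, $\bH(A)$(iii) is not assumed.

\begin{theorem}\label{T:accretive}
For a Banach space $X$ with a given norm, the following are equivalent.

{\rm(a)} The norm is G\^ateaux differentiable on $X\setminus\{0\}$.

{\rm(b)} For every compact $K$ and every $m$-accretive $A$, problem \eqref{TVP} has a unique minimax solution under $\bH(F)$ and $\bH(h)$.

{\rm(c)} For every compact $K$ and every $m$-accretive $A$, we have $v_b=v_-=v_+=v_a$ under $\bH(f,\ell)$ and $\bH(h)$.

If the norm is Fr\'echet differentiable on $X\setminus\{0\}$, then {\rm(b)} and {\rm(c)} hold without compactness of $K$.
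\end{theorem}

\begin{proof}
Under (a), the duality map is single-valued, locally bounded, and norm-to-weak$^*$ continuous.
It is therefore continuous into $(X^*,|\cdot|_K)$ when $K$ is compact.
For a Fr\'echet differentiable norm, it is norm-to-norm continuous.
So Proposition~\ref{P:accretive} gives the tracking property.
Now (b) follows from Corollary~\ref{C:comparison} and Lemma~\ref{L:existence}, and (c) from the proof of Theorem~\ref{T:feedback}.
If (a) fails, then (b) and (c) fail by Propositions~\ref{P:nonsmooth} and~\ref{P:values}.
\end{proof}

\section{Games without a value}\label{S:counter}

Suppose that $K$ spans a space of dimension at least two, which is the case if $K$ is not super weakly compact.
Consider the game with $A=0$, $X_0=X$, $\ell=0$, and
\begin{equation}\label{test_game}
P=\{p\in X^*\colon|p|_K=1\},\quad Q=K,\quad f(p,q)=-\la p,q\ra\,q,\quad h(x)=\min\{|x(T)|,1\}.
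\end{equation}
The sets $P$ and $Q$ carry the norm metrics.
For the unit ball $K$, this is \eqref{intro_game}.

We have $f\in K$ and $F_-=F_+=0$.
Indeed, $q=0$ gives $F_-\ge0$.
If $|z|_K>0$, then $p=z/|z|_K$ gives $\la z,f\ra=-\la z,q\ra^2/|z|_K\le0$; if $|z|_K=0$, then $\la z,f\ra=0$.
So $F_+\le0$, and all hypotheses hold.

For $\eps>0$, the open sets $\{q\colon|\la p,q\ra|<\eps\}$, $p\in P$, cover $Q$.
By Lemma~\ref{L:selection} with the players exchanged, the first player has a non-anticipating strategy that ensures $|f|\le L\eps$.
Consequently,
\begin{equation}\label{lower_zero}
v_-(0,0)=0.
\end{equation}
The second player, in turn, can follow approximately any direction $w$ with $\la a,w\ra\le0$.

\begin{lemma}\label{L:steering}
Let $\theta\in(0,1/4]$, let $a$ be a control, and let $w\in\frac12\cK$.
There is a control $b$ such that
\[
|f(a(s),b(s))-\theta w(s)|\le L\big(2\theta^2+\la a(s),w(s)\ra^+\big)\quad\text{for all }s.
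\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:selection} to the sets $\{p\colon\la p,q\ra>1/2\}$, and put $e:=-\hat q(a)/\la a,\hat q(a)\ra$.
Then $e\in2\cK$ and $\la a,e\ra=-1$.
Let $b_0:=w+\theta e\in\cK$ and $\mu:=-\la a,b_0\ra=\theta-\la a,w\ra$.
Where $\la a,w\ra\le0$, take $b:=\sqrt{\theta/\mu}\,b_0$, so that $f=\theta b_0$.
Elsewhere, take $b:=b_0$, so that $f=\theta b_0-\la a,w\ra b_0$.
Finally, $|\theta b_0-\theta w|\le2L\theta^2$.
\end{proof}

\begin{proposition}\label{P:nonAsplund}
If $K$ is not an Asplund set, then $v_+(0,0)>0=v_-(0,0)$ in the game \eqref{test_game}.
\end{proposition}

\begin{proof}
There are $\kappa\in(0,1)$ and a non-empty set $D\subset X^*$ such that every non-empty relatively weak$^*$ open subset of $D$ has $|\cdot|_K$-diameter greater than $3\kappa$.
By scaling, we may assume that $|\zeta|_*\le1$ and $|\zeta|_K\le1$ on $D$.
The function $\rho(\xi):=\sup_{\zeta\in D}\la\zeta,\xi\ra$ is $1$-Lipschitz on $X$, and $\rho(0)=0$.
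We show that the second player can make $\rho$ grow at a fixed rate.

\emph{Step 1. For all $\xi\in X$, $\eta>0$, and finite $Z\subset X^*$, there are $\zeta\in D$ and $w\in K$ such that}
\[
\la\zeta,\xi\ra>\rho(\xi)-\eta,\qquad\la\zeta,w\ra>\kappa,\qquad\la z,w\ra=0\text{ for all }z\in Z.
\]
Suppose not, and let $U:=\{\zeta\in D\colon\la\zeta,\xi\ra>\rho(\xi)-\eta\}$.
On the span of $K$, normed so that $K$ is its unit ball, each $\zeta\in U$ has norm at most $\kappa$ on the common kernel of $Z$.
By the Hahn--Banach theorem, $|\zeta-z|_K\le\kappa$ for some $z\in\operatorname{span}Z$.
The set $\{z\in\operatorname{span}Z\colon|z|_K\le2\}$ is totally bounded for $|\cdot|_K$.
Hence $U$ is covered by finitely many closed $|\cdot|_K$-balls of radius $3\kappa/2$.
These balls are weak$^*$ closed, so one of them contains a non-empty relatively weak$^*$ open subset of $U$.
This contradicts the choice of $D$.

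\emph{Step 2. There is $c>0$ such that, for all $t_0<T$, $\xi\in X$, and every control $a$, some control $b$ satisfies}
\begin{equation}\label{growth}
\rho\Big(\xi+\int_{t_0}^tf(a(s),b(s))\,ds\Big)\ge\rho(\xi)+c(t-t_0)\quad\text{for all }t\in[t_0,T].
\end{equation}
Fix $\theta\in(0,1/4]$ so small that $c:=\theta\kappa^2/24-(1+3L)\theta^2>0$.
Shift time so that the interval is $[0,\tau_0]$, and put $\tau_n:=2^{-n}\tau_0$ and $J_n:=(\tau_{n+1},\tau_n]$.
Since $a$ has separable range, there are finite sets $Z_n\subset X^*$ such that
\[
\int_{J_n}\min_{z\in Z_n}|a(s)-z|_K\,ds\le\theta^2\tau_{n+1}.
\]
For $n=0,1,\dots$, choose $\zeta_n$ and $w_n$ by Step~1 with $\eta=\theta^2\tau_{n+1}$ and $Z=Z_n\cup Z_{n-1}\cup\{\zeta_{n-1}\}$, where $Z=Z_0$ for $n=0$.
Let $\gamma$ be affine on the closure of each $J_n$, with $\gamma(\tau_n)=\tau_nw_n/6$ and $\gamma(0)=0$.
On $J_n$, its derivative $(2w_n-w_{n+1})/6$ lies in $\frac12K$ and is annihilated by $Z_n$.
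Hence, for $t\in J_n$,
\[
\int_0^t|\la a,\gamma'\ra|\,ds\le\theta^2\tau_n/2\le\theta^2t.
\]
Lemma~\ref{L:steering} with $w=\gamma'$ gives a control $b$ such that
\begin{equation}\label{follow}
\Big|\int_0^tf(a,b)\,ds-\theta\gamma(t)\Big|\le3L\theta^2t,\qquad t\in[0,\tau_0].
\end{equation}

For $t\in J_n$, we have $6\gamma(t)=\lambda w_n+(t-\lambda)w_{n+1}$ with some $\lambda\in[0,t]$.
Since $\la\zeta_n,w_{n+1}\ra=0$ and $\la\zeta_{n+1},w_n\ra\ge-1$,
\[
\la\zeta_n,6\gamma(t)\ra\ge\kappa\lambda,\qquad\la\zeta_{n+1},6\gamma(t)\ra\ge\kappa t-2\lambda.
\]
Considering the cases $\lambda\ge\kappa t/4$ and $\lambda<\kappa t/4$, we see that one of these numbers is at least $\kappa^2t/4$.
Both $\la\zeta_n,\xi\ra$ and $\la\zeta_{n+1},\xi\ra$ exceed $\rho(\xi)-\theta^2t$.
Therefore
\[
\rho(\xi+\theta\gamma(t))\ge\rho(\xi)+(\theta\kappa^2/24-\theta^2)t.
\]
Together with \eqref{follow}, this proves \eqref{growth}.

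\emph{Step 3. Construction of a non-anticipating strategy.}
The control $b$ in Step~2 depends on the future of $a$.
To remove this dependence, well-order the controls of the first player on $[0,T]$, taken modulo null sets.
We define $\fb[a]$ by transfinite recursion, maintaining two properties on the controls already treated: $\fb$ is non-anticipating, and the motion generated by $a$ and $\fb[a]$ from $(0,0)$ satisfies
\begin{equation}\label{escape}
\rho(x(t))\ge ct,\qquad t\in[0,T].
\end{equation}
Given $a$, let $t_0$ be the supremum of those $t$ for which some earlier control $\tilde a$ agrees with $a$ a.e.\ on $[0,t]$.
For the first control, let $t_0:=0$.
For each $t<t_0$, put $\fb[a]:=\fb[\tilde a]$ on $[0,t]$ with any such $\tilde a$.
This is consistent by the first property, and it defines a measurable function on $[0,t_0)$.
By the second property and continuity, \eqref{escape} holds on $[0,t_0]$.
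If $t_0<T$, define $\fb[a]$ on $[t_0,T]$ by Step~2 with $\xi=x(t_0)$.
Then \eqref{escape} holds on $[0,T]$.
The first property persists because no earlier control agrees with $a$ on an interval $[0,t]$ with $t>t_0$.

The resulting strategy ensures $|x(T)|\ge\rho(x(T))\ge cT$.
Hence $v_+(0,0)\ge\min\{cT,1\}$, and \eqref{lower_zero} completes the proof.
\end{proof}

Step~3 is not needed against a feedback strategy, since Step~2 can then be applied on each sampling interval.

\begin{proposition}\label{P:nonSWC}
If $K$ is not super weakly compact, then $v_a^\circ(0,0)>0=v_b^\circ(0,0)$ in the game \eqref{test_game}.
\end{proposition}

\begin{proof}
The equality follows from \eqref{order} and \eqref{lower_zero}.
Take $\kappa$ from Definition~\ref{D:sets}(ii), and fix $\theta\in(0,1/4]$ with $2L\theta\le\kappa/24$.
Let $\mathbf a$ be a strategy with a fixed partition $0=t_0<\dots<t_n=T$.
Take $w_l$ and $z_j$ as in that definition with $m=2^n$, and put $\zeta_j:=2z_j-z_1$.
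Then $|\zeta_j|_*\le3$, and $\la\zeta_j,w_l\ra$ equals $\kappa$ for $j\le l$ and $-\kappa$ for $j>l$.

We construct $b$ step by step.
At time $t_i$, we hold a set of $2^{n-i}$ consecutive indices, initially $\{1,\dots,m\}$.
Let $l$ be the largest index in its lower half, and let $a$ be the control prescribed by $\mathbf a$ on $[t_i,t_{i+1})$.
There is a sign $\iota\in\{-1,1\}$ such that $\iota\la a(s),w_l\ra\le0$ on a set $E_i$ that fills at least half of this interval.
Put $w:=\iota w_l/2$ on $E_i$ and $w:=0$ on the rest of the interval, and choose $b$ by Lemma~\ref{L:steering}.
Keep the lower half of the indices if $\iota=1$, and the upper half otherwise.

After $n$ steps, one index $j$ remains, and $\la\zeta_j,w(s)\ra=\kappa/2$ on every $E_i$.
Hence $|\int_0^Tw\,ds|\ge\kappa T/12$ and
\[
|x(T)|\ge\theta\kappa T/12-2L\theta^2T\ge\theta\kappa T/24.
\]
This bound does not depend on $\mathbf a$ or $n$.
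\end{proof}

The last example reduces to the classical game $s'=|a-b|$, although its forcing term is separated.

\begin{proposition}\label{P:nonsmooth}
Suppose that the norm of $X$ is not G\^ateaux differentiable at some unit vector $e$.
Then there are an $m$-accretive $A$, a segment $K$, and a game satisfying $\bH(f,\ell)$ and $\bH(h)$ for which $v_-\ne v_+$.
\end{proposition}

\begin{proof}
There are distinct $z_1,z_2\in B_*$ with $\la z_1,e\ra=\la z_2,e\ra=1$.
The function $\mu(\xi):=\max_i\la z_i,\xi\ra$ is $1$-Lipschitz and positively homogeneous, and $\mu(\xi+se)=\mu(\xi)+s$.
Define $A$ on $\R e$ by $A(se):=\{\xi\colon\mu(\xi)=0\}$.
Then $(\mathrm{Id}+\lambda A)^{-1}\xi=\mu(\xi)e$ for all $\lambda>0$, so $A$ is $m$-accretive.
The implicit Euler scheme shows that
\[
x^g(t)=x_0(t_0)+e\int_{t_0}^t\mu(g(s))\,ds.
\]
The functionals $z_1$ and $z_2$ are linearly independent, so there is $w$ with $\la z_1,w\ra=-\la z_2,w\ra=1$.
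Let $K=[-w,w]$, $P=Q=\{0,1\}$, $f=(p-q)w$, and $\ell=0$, and take $h$ from \eqref{test_game}.
The Isaacs condition holds because the controls are separated.
Starting from $(0,0)$, we have $x(T)=e\int_0^T|a-b|\,ds$.
The strategies $\fa[b]=b$ and $\fb[a]=1-a$ give $v_-(0,0)=0$ and $v_+(0,0)=\min\{T,1\}$.
\end{proof}

\appendix
\section{Additional proofs}

\subsection{Proof of Proposition \ref{P:examples}}\label{A:examples}

Conditions $\bH(A)$(i), (ii) are standard in all three cases; for balance laws, see \cite{Kruzhkov,Crandall}.
In cases (ii) and (iii), $K$ lies in a bounded linear image of a Hilbert ball, so it is super weakly compact.
We verify $\bH(A)$(iii).

(i) If $K$ is a ball or $A=0$, take $S(t)=e^{-tA}$. Then $\|x^g-x^k\|_T=[g-k]$.
If $K$ is compact, take $S\equiv\mathrm{Id}$.
The maps $t\mapsto e^{-tA}w$, $w\in K$, are uniformly equicontinuous on $[0,T]$.
Freezing the kernel in the variation of constants formula on the intervals of a fine partition, we get, for every $\eta>0$, an estimate $\|x^g-x^k\|_T\le\eta+C_\eta[g-k]$.

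In cases (ii) and (iii), take $S\equiv\mathrm{Id}$.
The set $3\cK$ is weakly sequentially compact in $L^2(t_0,T;X)$ and in $L^2((t_0,T)\times\mathbb T^d)$, respectively.
Two weakly convergent sequences with $[g_n-k_n]\to0$ have the same limit.
So it suffices to show that $g_n\rightharpoonup g$ in $3\cK$ implies $x_n:=x^{g_n}\to x:=x^g$ in $\Omega$.

(ii) By \cite[Proposition~2.10]{BK}, the solutions with uniformly bounded forcing terms form a relatively compact subset of $\Omega$.
Along any convergent subsequence of $(x_n)$, monotonicity gives
\[
|x_n(t)-x(t)|^2\le2\int_{t_0}^t(g_n-g,x_n-x)\,ds\to0.
\]

(iii) By $\bH(A)$(ii) and density, we may assume that $x_0(t_0)$ is bounded.
Then $(x_n)$ is bounded in $L^\infty$.
For every $\lambda\in\R$, the entropy inequality shows that
\[
\partial_t|x_n-\lambda|+\operatorname{div}\big(\operatorname{sgn}(x_n-\lambda)(\Phi(x_n)-\Phi(\lambda))\big)
\]
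is a measure with total variation bounded uniformly in $n$.
Under the stated condition on $\Phi$, a sequence with these two properties is relatively compact in $L^1((t_0,T)\times\mathbb T^d)$ \cite{LPT,Panov}.
In the entropy inequality for a smooth convex entropy $\psi$, the source term $\psi'(x_n)g_n$ is, along a subsequence, a product of a strongly and a weakly convergent sequence.
So every limit point is the entropy solution $x$, and $\int_{t_0}^T|x_n(s)-x(s)|\,ds\to0$.
The convergence is uniform in time because $x_n(t_0)=x(t_0)$ and $|x_n(t)-x(t)|\le|x_n(s)-x(s)|+6L(t-s)$ for $s\le t$.\qed

\subsection{Proof of Proposition \ref{P:equivalence}}\label{A:equivalence}

We treat subsolutions.
By $\bH(A)$(ii) and $\bH(F)$,
\begin{equation}\label{F_limit}
\sup_{g\in\cK}|F(s,x^{t_0,x_0,g},z)-F(t_0,x_0,z)|\to0\quad\text{as }s\to t_0^+.
\end{equation}
Let $u$ satisfy \eqref{sub}, and let $(c,z)\in\underline{\mathcal A}u(t_0,x_0)$.
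Then $0\le c(t-t_0)+\sup_g\int_{t_0}^tF(s,x^g,z)\,ds$ for $t$ close to $t_0$.
By \eqref{F_limit}, $c+F(t_0,x_0,z)\ge0$.

Conversely, let $u$ be a viscosity subsolution.
Fix $t_0<t_1$, $x_0$, $z$, and $\eps>0$.
Order by extension the pairs $(t,g|_{[t_0,t]})$, with $t\in[t_0,t_1]$ and $g\in\cK$, that satisfy
\begin{equation}\label{Zorn}
u(t_0,x_0)\le u(t,x^g)+I_{t_0}^t(x^g,g,z)+2\eps(t-t_0).
\end{equation}
Every chain has an upper bound: glue along a cofinal sequence and use upper semi-continuity along the resulting motion.
By Zorn's lemma, there is a maximal pair $(t,g)$.
Suppose that $t<t_1$.
The pair $(-F(t,x^g,z)-\eps,z)$ does not belong to $\underline{\mathcal A}u(t,x^g)$.
So there are $t'>t$, arbitrarily close to $t$, and $k\in\cK$ such that
\[
u(t,x^g)<u(t',x^{t,x^g,k})+\int_t^{t'}\big(F(t,x^g,z)+\eps-\la z,k(s)\ra\big)\,ds.
\]
By \eqref{F_limit} at $(t,x^g)$, this extends \eqref{Zorn} to $t'$, a contradiction.
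Hence $t=t_1$, and \eqref{sub} follows as $\eps\to0$.

Finally, let $u$ be a minimax solution satisfying \eqref{UC}.
For $x=x^{t_0,x_0,g}$ and $t_0\le s<t$, inequalities \eqref{sub} and \eqref{super} with $z=0$ give
\[
|u(s,x)-u(t,x)|\le C_0(t-s)+\omega_u(2ML(t-s)).
\]
So $u$ is continuous along motions and is a viscosity solution.\qed

\subsection{Approximation by step functions}

\begin{lemma}\label{L:step}
Let $K$ be an Asplund set, let $\gamma\colon[\alpha,\beta]\to X^*$ be bounded and weak$^*$ continuous, and let $\eps>0$.
There is a step function $z$ with values in the range of $\gamma$ such that $\int_\alpha^\beta|\gamma-z|_K\,ds\le\eps(\beta-\alpha)$.
\end{lemma}

\begin{proof}
Call a subset of $[\alpha,\beta]$ small if its image is covered by countably many sets of $|\cdot|_K$-diameter at most $\eps/2$.
The union $O$ of all small relatively open sets is small by the Lindel\"of property.
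If $O\ne[\alpha,\beta]$, some weak$^*$ open set $U$ meets $\gamma([\alpha,\beta]\setminus O)$ in a non-empty set of diameter at most $\eps/2$.
Then $\gamma^{-1}(U)$ is open, small, and not contained in $O$, which is impossible.

Hence there are $z_1,z_2,\dots$ in the range of $\gamma$ such that the closed sets $\{s\colon|\gamma(s)-z_n|_K\le\eps/2\}$ cover $[\alpha,\beta]$.
Finitely many of them cover all but a set of arbitrarily small measure.
Make these sets disjoint and approximate them in measure by finite unions of intervals.
Since $\gamma$ is bounded, this gives the required step function.
\end{proof}

\end{document}
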